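\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{construction}{Construction}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\etal}{{\it et al.}}

\begin{document}

\title{Optimal Codes with Rank-Locality:\\ A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kadhe, El Rouayheb, Duursma and Sprintson bounded the minimum rank distance of
array codes with $(r,\delta)$ rank-locality, and their main theorem gives
linear codes that meet the bound. We prove both results from first principles.
The rank of a codeword, or of one of its blocks, is bounded below by counting
the values of a polynomial. The matching upper bound comes from the first
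column in which two codewords differ. The shortest earlier proof of the main
theorem that we know is due to X.~Chen. We keep its Frobenius identity, but do
without the independence of the evaluation points, the rank--nullity formula,
and the structure and dimension of the local codes. Our argument for the upper
bound is a single use of the pigeonhole principle, and it also covers nonlinear
codes and overlapping repair groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A storage system that spreads coded data over many servers should be able to
repair a small failure while contacting only a few of them. Locally repairable
codes~\cite{Gopalan,Prakash} do this when failures are counted symbol by
symbol. When the data form an array, and a failure may strike rows as well as
columns, it is useful to measure the damage by rank~\cite{Roth}.

Kadhe \etal~\cite{Kadhe} combined these two ideas in the notion of
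{\it $(r,\delta)$ rank-locality}. They showed that a code of $q^{mk}$ arrays of
size $m\times n$ over $\F_q$ with this property has rank distance at most
$n-D$, where
\begin{equation}
\label{eq:D}
D = k-1+\left(\left\lceil \frac{k}{r}\right\rceil-1\right)(\delta-1).
\end{equation}
Their main theorem~\cite[Theorem~2]{Kadhe} states that an explicit linear code
has rank-locality and attains this distance. Its proof adapts the good
polynomials of Tamo and Barg~\cite{TamoBarg}, and quotes both the distance of
Gabidulin codes and the Singleton-like bound in the Hamming metric.
Chen~\cite[Theorem~2.2]{Chen} recently gave a much shorter proof, valid for
more parameters. We shorten the argument further. All of it can be seen in the
code of~\cite[Example~2]{Kadhe}.

\begin{example}
\label{ex:toy}
Take $q=2$, $m=n=9$, $k=4$ and $r=\delta=2$. A codeword lists the values of
$$G(x)=u_0x+u_1x^2+u_3x^8+u_4x^{16}$$
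at nine points that span $\F_{512}$. The points form three blocks of three, and
each block spans a set $\beta\F_8$.

A nonzero $G$ takes at least $512/16=2^5$ values. They all lie in the span of
the entries of the codeword, so its rank is at least $5$. For $x\in\F_8$ we
have $x^8=x$, so $G(\beta x)$ has degree at most two there. It is zero or takes
at least $8/2=2^2$ values, so a nonzero block has rank at least $2$. Finally,
some nonzero $G$ vanishes in columns $0$, $1$ and $3$. Column $2$ cannot be the
only nonzero column of its block, so it vanishes too, and this codeword has
rank exactly $5$.
\end{example}

{\bf Our Contributions:}
First, we prove the upper bound for all codes with rank-locality
(Theorem~\ref{thm:bound}). One fixed ordering of the columns replaces the
iterative procedures behind the bound quoted in~\cite{Kadhe}. Second, we prove
the main theorem (Theorem~\ref{thm:main}) by the three steps of
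Example~\ref{ex:toy}. This proof stands alone: it uses no lemma, no result of
coding theory, and not even Theorem~\ref{thm:bound}. The statements and the
codes are those of~\cite{Kadhe,Chen}. Section~\ref{sec:chen} says what our
proof shares with Chen's and what it removes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
Throughout, $q$ is a prime power, $m,n,k,r,\delta$ are positive integers, $D$
is given by~\eqref{eq:D}, and
$$s=r+\delta-1.$$
Columns are numbered $0,\ldots,n-1$, and $e \bmod s$ denotes the remainder in
$\{0,\ldots,s-1\}$. We abbreviate $x^{q^e}$ to $x^{[e]}$.

\subsection{Polynomials over Finite Fields}
The map $x\mapsto x^{[e]}$ is $\F_q$-linear, and $x^{[s]}=x$ for all
$x\in\F_{q^s}$. A nonconstant polynomial $f$ over a field takes each value at
most $\deg f$ times. Hence, for every finite subset $S$ of the field,
\begin{equation}
\label{eq:values}
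|f(S)|\geq |S|/\deg f.
\end{equation}

\section{Rank-Locality and the Distance Bound}
\label{sec:locality}

\subsection{Rank Distance and Repair Groups}
After choosing a basis of $\F_{q^m}$ over $\F_q$, we identify an $m\times n$
array over $\F_q$ with a vector in $\F_{q^m}^n$, whose entries are the columns.
The array has rank $w$ exactly when the $\F_q$-span of these entries has $q^w$
elements. In that case at least $w$ columns are nonzero. The rank distance
$d_R(\code)$ of a code $\code\subseteq\F_{q^m}^n$ is the least rank of a
difference of two distinct codewords.

\begin{definition}[Rank-Locality~\cite{Kadhe}]
\label{def:locality}
A code has $(r,\delta)$ rank-locality if each column $i$ belongs to a set
$\Gamma(i)$ of at most $s$ columns, called its repair group, on which the
difference of any two codewords is zero or has rank at least $\delta$.
\end{definition}

The code need not be linear, and its repair groups may overlap or differ in
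size.

\subsection{Upper Bound from the First Difference}

\begin{theorem}[{\cite[Theorem~1]{Kadhe}}]
\label{thm:bound}
If $\code\subseteq\F_{q^m}^n$ has $(r,\delta)$ rank-locality and
$|\code|>q^{m(k-1)}$, then $d_R(\code)\leq n-D$.
\end{theorem}
\begin{IEEEproof}
List the columns in batches: first those of $\Gamma(0)$, then those of
$\Gamma(1)$ not yet listed, and so on. Call a column {\it free} if at least
$\delta-1$ columns follow it within its batch. A batch has at most $r$ free
columns, and if it has any, it has exactly $\delta-1$ other columns.

The first column in which two codewords differ is free. Indeed, if it lies in
the batch of $\Gamma(i)$, then the two words differ in at least $\delta-1$
further columns of $\Gamma(i)$. These are not listed before it, so they follow
it within its batch.

By the pigeonhole principle, two distinct codewords agree on the first $k-1$
free columns (on all free columns, if there are fewer). Since their first
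difference is free, a $k$-th free column exists, and they agree everywhere
before it. The first $k$ free columns meet at least $\lceil k/r\rceil$ batches.
So the $k$-th is preceded by $k-1$ free columns and at least
$(\lceil k/r\rceil-1)(\delta-1)$ others. The difference of the two words
therefore has at least $D$ zero columns.
\end{IEEEproof}

\begin{remark}[Hamming Metric]
The proof uses only that two words which differ on a repair group differ in at
least $\delta$ of its columns, and it finds two words that agree in $D$
columns. It therefore also proves the Singleton-like bound for $(r,\delta)$
locality in the Hamming metric, over any finite alphabet.
\end{remark}

\section{Optimal Codes with Rank-Locality}
\label{sec:optimal}

\subsection{Code Construction and Proof of Optimality}
We state the construction of~\cite{Kadhe} for the wider range of parameters
allowed in~\cite{Chen}, since the proof is the same.

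\begin{construction}[\cite{Kadhe,Chen}]
\label{con:code}
Let $s\mid m$, $n=\mu s\leq m$ and $k\leq\mu r$, and put $K=\F_{q^s}$. Choose a
basis $\alpha_0,\ldots,\alpha_{s-1}$ of $K$ over $\F_q$, and a basis
$\beta_0,\ldots,\beta_{\mu-1}$ over $K$ of a $K$-subspace $V\subseteq\F_{q^m}$
with $q^n$ elements. Put
$$\gamma_{sj+i}=\alpha_i\beta_j \qquad (0\leq i<s,\ 0\leq j<\mu),$$
and call columns $sj,\ldots,sj+s-1$ the $j$-th block. Let $E$ consist of the
$k$ smallest integers $e\geq0$ with $e\bmod s<r$. The code $\code_{Loc}$
encodes $\uu=(u_e)_{e\in E}\in\F_{q^m}^k$ as
$$\big(G(\gamma_0),\ldots,G(\gamma_{n-1})\big),
\quad\text{where}\quad G(x)=\sum_{e\in E}u_ex^{[e]}.$$
\end{construction}

Below the largest element of $E$ lie its $k-1$ other elements and
$\lceil k/r\rceil-1$ gaps of length $\delta-1$. Thus $\max E=D$, and the
condition $k\leq\mu r$ says that $D<n$.

\begin{remark}[Parameters]
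Construction~1 of~\cite{Kadhe} is the case $r\mid k$, $n\mid m$ and
$V=\F_{q^n}$, in which $E=\{sj+i: 0\leq i<r,\ 0\leq j<k/r\}$. The condition
$k\leq\mu r$ is implicit there, as the asserted distance $n-D$ would otherwise
not be positive.
\end{remark}

\begin{theorem}[{\cite[Theorem~2]{Kadhe}, \cite[Theorem~2.2]{Chen}}]
\label{thm:main}
The code $\code_{Loc}$ is linear of dimension $k$ over $\F_{q^m}$. It has
$(r,\delta)$ rank-locality with the blocks as repair groups, and
$d_R(\code_{Loc})=n-D$.
\end{theorem}
\begin{IEEEproof}
Since $G$ is $\F_q$-linear, the entries of the $j$-th block span $G(\beta_jK)$,
and all the entries together span $G(V)$.

First, if $\uu\neq0$, then $G$ is nonconstant of degree at most $q^D$.
By~\eqref{eq:values}, $|G(V)|\geq q^{n-D}$, so the codeword has rank at least
$n-D>0$. In particular, the encoding, which is linear, is injective.

Second, for $x\in K$ we have
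\begin{equation}
\label{eq:fold}
G(\beta_jx)=\sum_{e\in E}u_e\,\beta_j^{[e]}\,x^{[e\bmod s]}.
\end{equation}
The polynomial on the right is zero, or nonconstant of degree at most
$q^{r-1}$. By~\eqref{eq:values}, $G(\beta_jK)$ is $\{0\}$ or has at least
$q^{s-r+1}=q^{\delta}$ elements. This is rank-locality.

Third, choose $\uu\neq0$ that solves the $k-1$ linear equations
$G(\gamma_e)=0$, $e\in E\setminus\{D\}$. The first nonzero column $z$ of this
codeword is followed by at least $\delta-1$ nonzero columns of its block, so
$z\bmod s<r$. All such indices below $D$ belong to $E\setminus\{D\}$. Hence
$z\geq D$, and the codeword has rank at most $n-D$.
\end{IEEEproof}

By Theorem~\ref{thm:bound}, no code of the same size, array dimensions and
rank-locality has a larger distance.

\begin{remark}[Local Distance]
If $k\geq r$, the restriction of $\code_{Loc}$ to a block has distance exactly
$\delta$. Indeed, it contains the code of Construction~\ref{con:code} with
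$\mu=1$ and $k=r$, which has distance $s-(r-1)=\delta$ by
Theorem~\ref{thm:main}.
\end{remark}

\subsection{Comparison with Kadhe \etal~\cite{Kadhe}}
The original proof has two lemmas. One shows that the evaluation points are
independent over $\F_q$. The other shows that $H(x)=x^{q^s-1}$ is constant on
each block. A telescoping sum then rewrites $G$ in terms of powers of $H$,
which produces a repair polynomial for each block. The two lower bounds follow
from Gabidulin's theorem~\cite{Gabidulin}, and equality follows from the
Hamming-metric bound of~\cite{Prakash,Rawat}. The proof above needs neither
lemma, nor $H$, nor either of the quoted theorems.

\subsection{Comparison with Chen~\cite{Chen}}
\label{sec:chen}
Chen's proof is the closest to ours. Identity~\eqref{eq:fold} is equation~(16)
of~\cite{Chen}, summed over $E$ (see also the proof
of~\cite[Theorem~3.2]{ChenParity}). Both proofs rely, as Gabidulin's does, on
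the bound for the number of roots of a polynomial, and both obtain a word of
least rank from $k-1$ linear conditions. We claim none of these ideas. Together
with its preliminaries in~\cite[Section~2]{Chen}, Chen's proof has the
following further steps, which ours omits.

\begin{enumerate}
\item It proves that the $n$ points are independent over $\F_q$, and uses
rank--nullity to turn a bound on the kernel into a bound on the rank
(equation~(12) there). We count the image directly, for which it is enough that
the points span $V$.
\item It establishes the distance of Gabidulin codes, determines the row space
of each block, and identifies it as a Gabidulin code. We
apply~\eqref{eq:values} to one word at a time and never determine the local
code.
\item It bounds the dimension of each local code, splits $k$ into whole blocks
and a remainder, and derives a Singleton-like bound (equations~(9) and~(10)
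there). We use the exponent set $E$ a second time, as a set of columns, and
look at the first nonzero column.
\end{enumerate}

Chen's proof is already short. For Theorem~\ref{thm:main} alone, our gain
consists of these omissions, and the underlying algebra is the same. The gain
is larger for the assertion that the code is optimal. Chen's dimension count
applies to linear codes whose columns are partitioned into repair groups of
size $s$. Optimality among all the codes of Definition~\ref{def:locality} then
still rests on the general bound, which has to be quoted. The argument by the
first difference needs neither linearity nor a partition, so one idea gives
both the exact distance and Theorem~\ref{thm:bound}.

\section{Related Work and Comparison}

\subsubsection{\bf Bounds for Codes with Locality}
The Singleton-like bound is due to Gopalan \etal~\cite{Gopalan} for linear
codes with $\delta=2$, and to Prakash \etal~\cite{Prakash} for linear codes
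with any $\delta$. Nonlinear versions appear in~\cite{Forbes,Rawat}. These
proofs choose repair groups one at a time while tracking a rank, an entropy or
the size of a subcode. For $\delta=2$, Tamo and Barg~\cite{TamoBarg} instead
use a large acyclic subgraph of the repair graph. The device of making repair
groups disjoint by discarding the columns already covered is also known; see,
for example, Agarwal \etal~\cite{Agarwal}. Our proof of
Theorem~\ref{thm:bound} combines that device with Singleton's pigeonhole
argument. Because the first difference is always free, there is no quantity to
track and no final iteration to treat separately.

\subsubsection{\bf Polynomial Constructions}
Evaluation codes of linearized polynomials go back to Delsarte~\cite{Delsarte}
and Gabidulin~\cite{Gabidulin}. Construction~\ref{con:code} is the linearized
form of a code of Tamo and Barg~\cite{TamoBarg}. Describing such codes by
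residue classes of exponents is standard in the Hamming metric;
see~\cite{Cyclic,Golowich}.

\subsubsection{\bf Other Codes with Rank-Locality}
Optimal codes have also been obtained from Drinfeld
modules~\cite{Bastioni,ChenHuMa}, from linearized interpolation~\cite{Chen},
and from parity checks~\cite{ChenParity}. These works reach parameters, such as
$s\nmid m$, that Construction~\ref{con:code} does not. Garnier
\etal~\cite{Garnier} study a notion of locality that does not depend on a
choice of columns, and give an analogue of the Tamo--Barg construction for it.

\begin{thebibliography}{99}

\bibitem{Gopalan}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of
codeword symbols,'' {\it IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{Prakash}
N.~Prakash, G.~M. Kamath, V.~Lalitha, and P.~V. Kumar, ``Optimal linear codes
with a local-error-correction property,'' in {\it Proc. IEEE ISIT}, 2012.

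\bibitem{Roth}
R.~M. Roth, ``Maximum-rank array codes and their application to crisscross
error correction,'' {\it IEEE Trans. Inf. Theory}, vol.~37, 1991.

\bibitem{Kadhe}
S.~Kadhe, S.~El Rouayheb, I.~Duursma, and A.~Sprintson, ``Codes with locality
in the rank and subspace metrics,'' {\it IEEE Trans. Inf. Theory}, vol.~65,
2019; arXiv:1707.05944.

\bibitem{TamoBarg}
I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,''
{\it IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{Chen}
X.~Chen, ``Optimal codes with rank locality from linearized interpolation,''
arXiv:2612.25939.

\bibitem{Gabidulin}
E.~M. Gabidulin, ``Theory of codes with maximum rank distance,''
{\it Probl. Inf. Transm.}, vol.~21, 1985.

\bibitem{Rawat}
A.~S. Rawat, O.~O. Koyluoglu, N.~Silberstein, and S.~Vishwanath, ``Optimal
locally repairable and secure codes for distributed storage systems,''
{\it IEEE Trans. Inf. Theory}, vol.~60, 2014.

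\bibitem{ChenParity}
X.~Chen, ``Parity-check constructions and subfield-degree tradeoffs for optimal
codes with rank locality,'' arXiv:2612.25947.

\bibitem{Forbes}
M.~Forbes and S.~Yekhanin, ``On the locality of codeword symbols in non-linear
codes,'' arXiv:1303.3921.

\bibitem{Agarwal}
A.~Agarwal, A.~Barg, S.~Hu, A.~Mazumdar, and I.~Tamo, ``Combinatorial
alphabet-dependent bounds for locally recoverable codes,''
{\it IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{Delsarte}
P.~Delsarte, ``Bilinear forms over a finite field, with applications to coding
theory,'' {\it J. Combin. Theory Ser. A}, vol.~25, 1978.

\bibitem{Cyclic}
I.~Tamo, A.~Barg, S.~Goparaju, and R.~Calderbank, ``Cyclic LRC codes and their
subfield subcodes,'' arXiv:1502.01414.

\bibitem{Golowich}
L.~Golowich and V.~Guruswami, ``Quantum locally recoverable codes,''
arXiv:2311.08653.

\bibitem{Bastioni}
L.~Bastioni, M.~O. Darwish, and G.~Micheli, ``Optimal rank-metric codes with
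rank-locality from Drinfeld modules,'' {\it SIAM J. Appl. Algebra Geom.},
vol.~10, 2026; arXiv:2407.06081.

\bibitem{ChenHuMa}
H.~Chen, C.~Hu, and G.~Ma, ``Counting equivalence classes of optimal
rank-metric codes with rank-locality from Drinfeld modules,''
arXiv:2612.41117.

\bibitem{Garnier}
C.~Garnier, J.~Lavauzelle, J.~Nardi, and I.~Zappatore, ``New perspectives for
code locality in the rank metric,'' arXiv:2607.24295.

\end{thebibliography}

\end{document}
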